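\documentclass[aps,twocolumn,10pt,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\mbb}{m_{b\bar b}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\allowdisplaybreaks

\begin{document}

\title{Measuring the sign of the $Zb\bar b$ coupling with a triple
product at the $Z$-pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard $Z$-pole observables leave the sign of the right-handed
$Zb\bar b$ coupling undetermined. Yan, Yuan and Yuan proposed to fix it
with the forward-backward asymmetry in $e^+e^-\to b\bar b\gamma$. We show
that the same events contain a much larger effect. The interference of
initial- and final-state radiation produces a triple-product asymmetry
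that is linear in the vector $Zb\bar b$ coupling, and we obtain it in
closed form, including the bottom mass. At tree level and with the CEPC
statistics of the original proposal, it separates the two signs by
$\chi^2\simeq175$, where we find about 6 for the forward-backward
asymmetry. A value $\chi^2\simeq50$ survives when arbitrary chiral
$eeb\bar b$ contact interactions are allowed. Photons tagged at small
angle measure the axial coupling and raise the total to
$\chi^2\simeq485$, which reduces the required luminosity about 80-fold.
We also show that gluon radiation at the pole does not act as an energy
scan.
\end{abstract}

\maketitle

\section{Introduction}

The bottom quark forward-backward asymmetry $A_{\rm FB}^{0,b}$ measured at
LEP lies more than two standard deviations below its Standard Model (SM)
value~\cite{LEP}. New physics can account for this by changing the
right-handed $Zb\bar b$ coupling~\cite{CTW,Agashe}. The size of the
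required change is ambiguous, because $A_{\rm FB}^{0,b}$, $R_b^0$ and
$A_b$ depend only on the squares of the chiral couplings. The LEP data off
the peak select the sign of the left-handed coupling, but they allow
either sign of the right-handed one~\cite{CTW}.

Several ways to remove this ambiguity have been studied. They use
$gg\to Zh$~\cite{YanYuan}, the decay $Z\to\Upsilon\gamma$~\cite{Dong},
spin asymmetries in deep inelastic scattering~\cite{YYuY,LYY}, or a charge
asymmetry in $Zb\bar b$ production, for which $4\sigma$ to $6\sigma$ is
projected at the high-luminosity LHC~\cite{BQ}. Recently, Dermisek et
al.~\cite{Dermisek} excluded the wrong sign at more than $9.5\sigma$ with
ATLAS data on $pp\to Zh$. Their test is indirect. It bounds the
$Zhb\bar b$ vertex that accompanies a modified $Zb\bar b$ coupling at
dimension six and, as they point out, operators of higher dimension can in
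principle cancel that vertex. A direct measurement is needed to settle the
sign without such assumptions.

At a future lepton collider the direct measurement can be made by running
away from the resonance~\cite{Gori}. Yan, Yuan and Yuan~\cite{YYY} showed
that the $Z$-pole run of the Circular Electron-Positron Collider (CEPC)
could do it alone. They binned $A_{\rm FB}^b$ in the pair mass $\mbb$ in
$b\bar b\gamma$ and $b\bar bg$ events, and found that the wrong sign could
be excluded at 95\% confidence level. To our knowledge, this is the best
existing proposal that uses only the pole.

In this paper we replace their observable by a triple product of momenta.
Final-state radiation (FSR), which dilutes $A_{\rm FB}^b$, then amplifies
the small photon-exchange amplitude in initial-state radiation (ISR). We
add a second observable for photons at small angle, so that the vector and
axial couplings are both measured linearly.

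Some of the ingredients are known. For light fermions, the radiative cross
section and its Levi-Civita term proportional to the $Z$ width go back to
Berends, Kleiss and Jadach~\cite{BKJ}. Amplification of a small amplitude
by a known one is standard in deeply virtual Compton
scattering~\cite{DVCS}. ISR has been used to study the energy dependence
of the muon asymmetry~\cite{OPAL,Janot}. The new results here are the use
of the triple product to measure the $Zb\bar b$ coupling, its moments for
massive quarks, and the resulting sensitivity. As in Ref.~\cite{YYY}, we
work at tree level with partons and statistical errors. Our numbers are
projections, obtained by elementary quadrature of the formulas below; no
simulation is used.

\section{Bottom Quark Triple-Product Asymmetry}

In this section we give the $e^+e^-\to b\bar b\gamma$ distribution at
$s=m_Z^2$ for unpolarized beams. It is derived in the Appendix. We write
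\begin{equation}
\mathcal L=\frac{g_W}{c_W}Z_\mu\left(g_L\,\bar b_L\gamma^\mu b_L
+g_R\,\bar b_R\gamma^\mu b_R\right),
\end{equation}
with $g_L=\kappa_L(-\frac12+\frac13s_W^2)$, $g_R=\frac13\kappa_Rs_W^2$ and
$\kappa_{L,R}=1$ in the SM. Let $g_{V,A}=g_L\pm g_R$ and
$G_b=g_L^2+g_R^2$, and likewise for the electron. For $s_W^2=0.231$ the SM
values are $(g_V,g_A)=(-0.346,-0.5)$ and $(g_V^e,g_A^e)=(-0.038,-0.5)$.
The wrong-sign solution, $\kappa_R=-1$, exchanges $g_V$ and $g_A$.

For electron chirality $i$ and quark chirality $j$, photon and $Z$
exchange combine into
\begin{align}
C_{ij}(s)&=\tfrac13+g_i^eg_j\,\eta(s),\nonumber\\
\eta(s)&=\frac{1}{s_W^2c_W^2}\,\frac{s}{s-m_Z^2+im_Z\Gamma_Z}.
\end{align}
We need the combinations
\begin{align}
\Sigma&=\textstyle\sum_{ij}|C_{ij}|^2
=\frac49+\frac23g_V^eg_V\re\eta+G_eG_b|\eta|^2,\nonumber\\
\Delta&=|C_{LL}|^2+|C_{RR}|^2-|C_{LR}|^2-|C_{RL}|^2\nonumber\\
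&=\tfrac23g_A^eg_A\re\eta+g_V^eg_A^eg_Vg_A|\eta|^2 .
\label{eq:SD}
\end{align}
A prime means evaluation at $s'=\mbb^2$. At the pole $\eta=-i\eta_0$ and
$\Sigma=\Sigma_0$. With $m_Z=91.19$~GeV and $\Gamma_Z=2.495$~GeV, one has
$\eta_0=205.7$ and $\Sigma_0=984$.

Let $\Theta$ be the laboratory angle between the photon and the electron
beam. Let $\theta$ and $\phi$ be the angles of the $b$ quark in the
$b\bar b$ rest frame, with the polar axis along the photon and $\phi=0$ on
the side of the electron momentum. We define
\begin{gather}
z=s'/s,\quad \mu=4m_b^2/s',\quad \beta=\sqrt{1-\mu},\nonumber\\
X=\cos\Theta,\quad Y=\sin\Theta,\quad P=\tfrac12(1+X^2),\nonumber\\
\xi=\beta\cos\theta,\quad \rho=\beta\sin\theta,\quad D=1-\xi^2 .
\end{gather}
We take $m_b=4.8$~GeV. We keep all orders in $\mu$ and, unless stated
otherwise, drop terms of order $r=4m_b^2/s=0.011$.

The mechanism is easiest to see for $m_b=0$. Each helicity amplitude is
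then proportional to~\cite{CALKUL}
\begin{equation}
\frac{C_{ij}(s')}{Y}-\frac{\sqrt z\,C_{ij}(s)}{3\rho}\,e^{\pm i\phi},
\label{eq:massless}
\end{equation}
where the two terms are ISR and FSR and the sign is set by the photon
helicity. The FSR term is large and almost imaginary. The ISR term is
small and almost real, and it contains the photon amplitude $\frac13$.
The two are in phase when the quark points out of the plane of the beam
and the photon. Their interference therefore gives a $\sin\phi$
modulation, which is odd under naive time reversal.

The full distribution, normalized to the Born cross section
$\sigma_0=\pi\alpha^2\Sigma_0/s$, is
\begin{equation}
\frac{d\sigma}{\sigma_0}=\frac{3\alpha}{8\pi^2\Sigma_0}
\frac{dz\,dX\,d\xi\,d\phi}{z(1-z)}\,(\W_I+\W_F+\W_E+\W_T).
\label{eq:master}
\end{equation}
The ISR part is $\W_I=(\Sigma'B+\Delta'\tilde B)/Y^2$, with
\begin{align}
B={}&P(1+z^2)(1-\tfrac12\rho^2)
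+zY^2(D+\tfrac12\rho^2\cos2\phi)\nonumber\\
&+\sqrt z(1+z)XY\xi\rho\cos\phi,\nonumber\\
\tilde B={}&(1+z^2)X\xi+\sqrt z(1+z)Y\rho\cos\phi .
\label{eq:B}
\end{align}
The FSR part is $\W_F=z\Sigma_0H/9$, with
\begin{equation}
H=\frac{P(1+z^2)(1+\xi^2)+zY^2\rho^2(2+\cos2\phi)}{2D}.
\label{eq:H}
\end{equation}
Here we have omitted a $\cos\phi$ term, and a term proportional to
$\Delta(m_Z^2)$ that is odd under $b\leftrightarrow\bar b$. Both are even
in $\phi$ and independent of the sign of $g_R$. The part of the
interference that is even in $\phi$, called $\W_E$, involves
$\re[C_{ij}(s')C_{ij}^*(s)]$ and has no enhancement by $\eta_0$.

The part that is odd in $\phi$ is enhanced. Its component odd under
$b\leftrightarrow\bar b$ is
\begin{align}
\W_T={}&\frac{\eta_0\,\G(z)}{6}\,\frac{\sqrt z(1-z)\rho\sin\phi}{YD}
\nonumber\\
&\times\left[(1+z)(1+\xi^2)X+2\sqrt z\,Y\xi\rho\cos\phi\right],
\label{eq:WT}\\
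\G(z)={}&\tfrac13\,g_V+g_V^eG_b\,\re\eta(s').
\label{eq:G}
\end{align}
The second term of $\G$ is fixed by $R_b^0$, and it is small at low
$\mbb$. The first term is linear in $g_V$. The four solutions allowed by
$R_b^0$ and $A_{\rm FB}^{0,b}$ have $g_V=\pm0.346$ and $\pm0.5$, so $\G$
distinguishes all of them. Reversing $\kappa_R$ changes $\G$ by
$|\delta\G|=\frac23g_R^{\rm SM}=0.0513$, which is 45\% of its value at low
mass.

We isolate Eq.~\eqref{eq:WT} with the event weight
\begin{equation}
w=\frac XY\,\rho\sin\phi
=\frac{2\,(\hat p\cdot\vec k)\;
\hat p\cdot(\vec q_{\bar b}\times\vec q_b)}{\mbb\,(p_T^\gamma)^2},
\label{eq:w}
\end{equation}
where $\hat p$ is the beam direction and $\vec k$, $\vec q_b$,
$\vec q_{\bar b}$ are laboratory momenta. This weight is odd in $\phi$ and
odd under $b\leftrightarrow\bar b$, so only Eq.~\eqref{eq:WT} contributes
to its mean. It also vanishes when the photon is collinear with a quark.

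A cut on $p_T^\gamma$ restricts the photon to $|X|<X_0$, where
$X_0^2=1-4(p_T^{\rm min})^2/[s(1-z)^2]$. The angular integrals are
elementary and give
\begin{align}
\frac{1}{\sigma_0}\frac{d}{dz}\int w\,d\sigma
&=\frac{\alpha\,\eta_0}{16\pi\Sigma_0}\,\frac{1+z}{\sqrt z}\,J_1K_1\,\G(z),
\label{eq:mean}\\
\frac{1}{\sigma_0}\frac{d}{dz}\int w^2d\sigma
&=\frac{\alpha}{48\pi}\,\frac{U}{1-z},
\label{eq:var}
\end{align}
where
\begin{align}
U={}&(1+z^2)J_2K_1+zX_0^3K_2\nonumber\\
&+\frac{18\Sigma'}{z\Sigma_0}K_3\left[(1+z^2)J_3+zJ_1\right].
\end{align}
The first line of $U$ comes from FSR and the second from ISR. With
$L_X=\ln\frac{1+X_0}{1-X_0}$ and $L_\beta=\ln\frac{1+\beta}{1-\beta}$,
\begin{align}
J_1&=\textstyle\int dX\,X^2/Y^2=L_X-2X_0,\nonumber\\
J_2&=\textstyle\int dX\,PX^2/Y^2=J_1-\frac13X_0^3,\nonumber\\
J_3&=\textstyle\int dX\,PX^2/Y^4=\frac{X_0}{1-X_0^2}-L_X+X_0,\nonumber\\
K_1&=\textstyle\int d\xi\,\rho^2(1+\xi^2)/D\nonumber\\
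&=2\beta+\tfrac23\beta^3-2\mu(L_\beta-\beta),\nonumber\\
K_2&=\textstyle\int d\xi\,\rho^4/D
=\frac43\beta^3-2\mu\beta+\mu^2L_\beta,\nonumber\\
K_3&=\textstyle\int d\xi\,\rho^2(1-\frac12\rho^2)
=\frac43\beta^3-\frac8{15}\beta^5 .
\end{align}
The neglected terms change $U$ by a few per cent (see the Appendix).
Table~\ref{tab:hard} lists the ratio $R=\langle w\rangle/\langle
w^2\rangle$, which measures the depth of the modulation. It is of order
0.2 at low mass.

The asymmetry does not require the energy to be tuned exactly to the pole.
Its leading term is proportional to $\im\eta(s)$ and the FSR rate is
proportional to $|\eta(s)|^2$. The ratio of these is
$-s_W^2c_W^2m_Z\Gamma_Z/s$, which is smooth across the resonance. Beam
energy spread and additional soft ISR thus reduce the number of events but
leave this term intact. Nor do we expect a competing phase at order
$\alpha_s$, since one-loop QCD rescattering produces no triple product in
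$Z$ decay to massless partons~\cite{BDS}.

A second linear observable is available at small $\Theta$, where $\W_I$
dominates. The weight
\begin{equation}
\tilde w=\xi\,\mathrm{sgn}X,\qquad
\xi=(E_{\bar b}-E_b)/E_\gamma,
\label{eq:wt}
\end{equation}
projects out $\Delta'$, whose first term in Eq.~\eqref{eq:SD} is linear in
$g_A$. Reversing $\kappa_R$ gives $\delta\Delta'=-0.0513\,\re\eta(s')$.
The cut $p_T^\gamma>10$~GeV of Ref.~\cite{YYY} removes this region.

Finally, consider $b\bar bg$ production. A gluon cannot be emitted by the
electrons, so the exchanged boson carries the full $s$ whatever the value
of $\mbb$. For massless quarks chirality is conserved, and every
distribution is a linear combination of
\begin{equation}
|C_{ij}(m_Z^2)|^2=\tfrac19+(g_i^eg_j)^2\eta_0^2 .
\end{equation}
These are even in $g_R$. The argument holds for any number of gluons,
provided that the boson couples to the $b$ line. Contrary to the
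interpretation in Ref.~\cite{YYY}, gluon emission therefore does not
emulate an energy scan. At $s=m_Z^2$ the sign enters this channel only
through terms proportional to $m_b^2g_Lg_R$. We show in the Appendix that
they change $A_{\rm FB}^b$ by less than 0.8\% of its value.

\section{Sensitivity at the CEPC}

In this section we compare the observables at equal statistics. The errors
of Ref.~\cite{YYY} are scaled from $\delta A_{\rm FB}^{0,b}=5.4\times
10^{-5}$, a projection for $2\times10^9$ $Z$ bosons~\cite{Gori}. This is
equivalent to using
\begin{equation}
N=(\delta A_{\rm FB}^{0,b})^{-2}=3.4\times10^8
\end{equation}
perfectly tagged $b\bar b$ events, and we adopt the same value. Imperfect
flavor or charge tagging lowers $N$, and every $\chi^2$ below is
proportional to it.

In each bin of $\mbb$, the sum of the weights has mean
$N\int w\,d\sigma/\sigma_0$ and variance $N\int w^2d\sigma/\sigma_0$. If
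the data agree with the SM, the wrong-sign solution has
\begin{equation}
\chi^2=\frac{N}{\sigma_0}\sum_{\rm bins}
\frac{\left(\int w\,d\sigma_{\kappa_R=-1}
-\int w\,d\sigma_{\rm SM}\right)^2}{\int w^2\,d\sigma_{\rm SM}} .
\label{eq:chi}
\end{equation}
We take the limit of narrow bins and use $\alpha=1/137$.

\begin{table}[tb]
\caption{The hard-photon sample, $p_T^\gamma>10$~GeV, with $\mbb$ in GeV.
The columns $R_\pm$ give $\langle w\rangle/\langle w^2\rangle$ for
$\kappa_R=\pm1$. The integrands $f_T$ and $f_0$ are defined in
Eqs.~\eqref{eq:chiT} and \eqref{eq:chi0}.}
\label{tab:hard}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$\mbb$&$z$&$J_1$&$K_1$&$U$&$f_T$&$R_+$&$R_-$&$f_0$\\ \hline
20&0.048&2.35&1.35&4.39&2.40&$-0.23$&$-0.34$&5.4\\
30&0.108&2.22&1.92&4.55&4.37&$-0.20$&$-0.29$&5.9\\
40&0.192&2.03&2.18&4.48&5.01&$-0.14$&$-0.21$&6.7\\
50&0.301&1.76&2.32&4.24&4.63&$-0.10$&$-0.15$&8.7\\
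60&0.433&1.36&2.41&3.71&3.38&$-0.06$&$-0.09$&13\\
70&0.589&0.79&2.47&2.51&1.57&$-0.02$&$-0.05$&25\\
80&0.770&0.02&2.50&0.08&0.02&--&--&35
\end{tabular}
\end{ruledtabular}
\end{table}

We begin with the events of Ref.~\cite{YYY}, $p_T^\gamma>10$~GeV, and
require in addition $\mbb>20$~GeV. Equations~\eqref{eq:mean} and
\eqref{eq:var} give
\begin{align}
\chi_T^2&=N\,\frac{3\alpha}{16\pi}
\left(\frac{\eta_0\,\delta\G}{\Sigma_0}\right)^2\int\frac{dz}{z}\,f_T,
\nonumber\\
f_T&=(1-z)(1+z)^2\,\frac{J_1^2K_1^2}{U}.
\label{eq:chiT}
\end{align}
The prefactor is 17.2. Simpson's rule in $\mbb$, applied to
Table~\ref{tab:hard}, gives 10.2 for the integral. Hence
\begin{equation}
\chi_T^2\simeq175 .
\end{equation}
The two solutions with $\kappa_L=-1$ have $\chi^2$ larger by factors of
20 and 30.

Reference~\cite{YYY} shows contours but does not quote a $\chi^2$, so we
evaluate its observable with the same formulas. The sign enters its
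numerator through $\Delta'\tilde B/Y^2$. Since
$(1+z^2)^2-z(1+z)^2=(1-z)(1-z^3)\ge0$, Eq.~\eqref{eq:B} implies
\begin{equation}
\int d\xi\,d\phi\,|\tilde B|\le2\pi\beta^2(1+z^2).
\end{equation}
This bounds the signal for any choice of the forward axis. The rate is
bounded from below by its FSR part, Eq.~\eqref{eq:rate}. Using also
$|\delta\Delta'|\le0.289\,z/(1-z)$, we find
\begin{align}
\chi_0^2&\lesssim N\,\frac{27\alpha}{4\pi}
\left(\frac{0.289}{\Sigma_0}\right)^2\int dz\,f_0,\nonumber\\
f_0&=\frac{(1+z^2)\,\beta^4L_X^2}
{(1-z)^3(L_\beta-\beta)(X_0+\frac13X_0^3)} .
\label{eq:chi0}
\end{align}
The prefactor is 0.46. The integrand peaks at about 45 near
$\mbb=78$~GeV, and its integral is 13. Thus $\chi_0^2\simeq6$, which
corresponds to a shift of about $3\times10^{-3}$ in $A_{\rm FB}^b$. We
have neglected a contribution of $\W_E$ that is suppressed by $g_V^e$, and
a mass effect below $10^{-3}$. Even if these added coherently to the
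signal, $\chi_0^2$ would only reach about 10. On the same events, the
triple product therefore needs about 30 times less luminosity.

\begin{table}[tb]
\caption{The small-angle sample. The integrand $f_S$ is defined in
Eq.~\eqref{eq:chiS}.}
\label{tab:small}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$E_\gamma$ [GeV]&$z$&$\re\eta(s')$&$\Sigma'$&$f_S$\\ \hline
30&0.342&$-2.92$&0.617&0.086\\
19.2&0.580&$-7.73$&1.77&0.168\\
12.2&0.731&$-15.2$&5.72&0.205\\
7.82&0.828&$-26.5$&17.0&0.215\\
5&0.890&$-43.0$&45.8&0.212
\end{tabular}
\end{ruledtabular}
\end{table}

Next we consider photons in the luminosity calorimeter. Following the CEPC
design~\cite{Lumi}, we take $Y_1<Y<Y_2$ with $Y_1=0.025$ and $Y_2=0.08$,
and we assume that it is fully efficient in azimuth. We require
$5<E_\gamma<30$~GeV and $|\xi|<0.9$. This sample is disjoint from the
first. The $1/Y$ part of the interference is proportional to
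$e^{\pm i\phi}$ and integrates to zero. Up to relative corrections of
order $Y^2$ and $\mu$, the terms needed in Eq.~\eqref{eq:chi} are
\begin{equation}
\W=\frac{1+z^2}{2}\left[\frac{\Sigma'(1+\xi^2)+2\Delta'\tilde w}{Y^2}
+\frac{z\Sigma_0}{9}\frac{1+\xi^2}{D}\right].
\end{equation}
The integrals of $\xi^2$, $\xi^2(1+\xi^2)$ and $\xi^2(1+\xi^2)/D$ over
$\xi$ are $n_1=0.486$, $n_2=0.722$ and $n_3=1.803$. With
$\Lambda=\ln(Y_2^2/Y_1^2)=2.33$, the weight $\tilde w$ gives
\begin{align}
\chi_S^2&=N\,\frac{3\alpha}{2\pi\Sigma_0}\frac{n_1^2\Lambda}{n_2}
\int\frac{dE_\gamma}{E_\gamma}\,f_S,\nonumber\\
f_S&=\frac{1+z^2}{z}\,\frac{(\delta\Delta')^2}{\Sigma'+0.678\,z}.
\label{eq:chiS}
\end{align}
The number $0.678=n_3(Y_2^2-Y_1^2)\Sigma_0/(9n_2\Lambda)$ accounts for the
FSR background. The prefactor is 923 and Table~\ref{tab:small} gives 0.334
for the integral, so $\chi_S^2\simeq310$. Raising the photon threshold to
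10~GeV leaves $\chi_S^2\simeq170$.

The two samples together give
\begin{equation}
\chi_T^2+\chi_S^2\simeq485,
\end{equation}
or $22\sigma$. A $5\sigma$ separation then needs $1\times10^8$ $Z$ bosons,
compared with $8\times10^9$ for Eq.~\eqref{eq:chi0}. The CEPC now plans
about $4\times10^{12}$~\cite{Liao}. With $G_b$ and $g_Vg_A$ taken from
$R_b^0$ and $A_{\rm FB}^{0,b}$, the two moments are linear measurements
with $\delta g_V=0.012$ and $\delta g_A=0.009$ at the benchmark
luminosity. The modulus of $g_R$ is still measured best by
$A_{\rm FB}^{0,b}$.

New physics strong enough to reverse $g_R$ could also generate $eeb\bar b$
contact interactions, $C_{ij}\to C_{ij}+c_{ij}s$ with real $c_{ij}$. A
scan close to the peak sees only the sum $\frac13+c_{ij}m_Z^2$, and so
cannot separate them from photon exchange. The triple product can. To the
accuracy of Eq.~\eqref{eq:G},
\begin{equation}
\im[C_{ij}(s')C_{ij}^*(s)]=\eta_0\,g_i^eg_j
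\left[\tfrac13+c_{ij}s'+g_i^eg_j\re\eta'\right].
\end{equation}
All four contact terms therefore act through one constant,
$\G\to\G+cz$. The intercept at $z=0$ is set by the photon pole. Minimizing
over $c$ multiplies $\chi_T^2$ by $1-\bar z^2/\overline{z^2}$, where the
averages are taken with weight $f_T\,dz/z$. Table~\ref{tab:hard} gives
$\bar z=0.216$ and $\overline{z^2}=0.067$, so
\begin{equation}
\min_c\chi_T^2\simeq53 .
\end{equation}
The hard photons alone thus fix the sign at $7\sigma$ for arbitrary
$c_{ij}$. No relation between the $Zb\bar b$ and Higgs vertices is
assumed.

These significances are statistical. We have not computed QCD corrections
or backgrounds from hadrons that fake isolated photons, and both will be
needed in an experimental analysis. The demands on them are modest,
however. The two signs differ by about half of $\langle w\rangle$, so a
10\% normalization error would still permit a separation near $5\sigma$.
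For the hard-photon $A_{\rm FB}^b\simeq0.1$, they differ by about 3\%.

\section{Conclusions}

We have shown that the triple product of Eq.~\eqref{eq:w} measures the
vector $Zb\bar b$ coupling, with its sign, at a single energy and without
polarized beams. On the hard-photon events of Ref.~\cite{YYY}, it raises
the expected $\chi^2$ against the wrong-sign solution from about 6 to about
175. It distinguishes all four solutions left by $R_b^0$ and
$A_{\rm FB}^{0,b}$, and it remains decisive in the presence of chiral
four-fermion operators. Photons at small angle supply the axial coupling
and bring the gain in luminosity to about 80. The $b\bar bg$ channel has
no $\gamma$-$Z$ interference at the pole. A small fraction of the planned
$Z$-pole run should thus suffice for a direct determination of the sign,
independent of the operator assumptions behind the present LHC exclusion.

\appendix*
\section{The radiative cross section}

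We set $s=1$, so that $E_\gamma=(1-z)/2$. Axis 3 lies along the photon,
and the electron moves along $(Y,0,X)$ in the laboratory. For any vector,
let $U_\pm=(U_1\pm iU_2)/\sqrt2$. For electron chirality $h=\pm1$ ($+$ for
right-handed), the lepton current has laboratory components
\begin{equation}
\ell^0=0,\qquad \ell_\pm=(X\mp h)/\sqrt2,\qquad \ell_3=-Y .
\end{equation}
The quark currents are $V^\mu=\bar u\gamma^\mu v$ and
$A^\mu=\bar u\gamma^\mu\gamma_5v$. Their coefficients are
$v_h=(C_{hR}+C_{hL})/2$ and $a_h=(C_{hR}-C_{hL})/2$, so that
$\Sigma=2\sum_h(|v_h|^2+|a_h|^2)$.

In the pair rest frame, let $\hat n$ be the direction of the $b$ quark.
There $V^0=0$, and $A^0$ does not interfere with the spatial components.
The spin sums are
\begin{gather}
\textstyle\sum V^aV^{b*}=2z(\delta^{ab}-\beta^2n^an^b),\quad
\sum|A^0|^2=2z\mu,\nonumber\\
\textstyle\sum(V^\mu V^{\nu*}-A^\mu A^{\nu*})=-2r\,g^{\mu\nu},
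\label{eq:sums}
\end{gather}
and $\sum V^\mu A^{\nu*}=\sum A^\mu V^{\nu*}$.

We take the polarization vector in the amplitude to be
$\vec\epsilon=(1,i,0)/\sqrt2$. The other photon helicity follows by
reflection, $(h,\phi,a_h)\to(-h,-\phi,-a_h)$. With
$F^{\nu\rho}=k^\nu\epsilon^\rho-\epsilon^\nu k^\rho$, one has
\begin{align}
(\gamma\cdot\epsilon)(\gamma\cdot k)\gamma^\nu
&=F^{\nu\rho}\gamma_\rho(1+\lambda\gamma_5),\nonumber\\
\gamma^\nu(\gamma\cdot k)(\gamma\cdot\epsilon)
&=F^{\nu\rho}\gamma_\rho(1-\lambda\gamma_5),
\label{eq:gamma}
\end{align}
where $\lambda$ is a sign, and
$\lambda\vec A=i\beta\,\hat n\times\vec V$. The sign in the last relation
is the one required by conservation of the current below.

The photon energy in the pair frame is $\omega=E_\gamma/\sqrt z$, and
$2q_{b,\bar b}\cdot k=\sqrt z\,\omega(1\mp\xi)$. By the Dirac equation and
Eq.~\eqref{eq:gamma}, the two FSR diagrams with a vector vertex sum to
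\begin{equation}
\frac{2}{\omega D}\left[-\beta n_+V^\nu
+\frac{1}{\sqrt z}F^{\nu\rho}(\xi V+\lambda A)_\rho\right].
\label{eq:FSR}
\end{equation}
For an axial vertex, $V$ and $A$ are exchanged. The same steps for the two
ISR diagrams give
\begin{equation}
\frac{\sqrt2}{E_\gamma Y}\,\ell^\mu
+\frac{2h}{E_\gamma(1-hX)}\,F^{\mu\rho}\ell_\rho .
\label{eq:ISR}
\end{equation}
We contract Eq.~\eqref{eq:FSR} with $\ell_\nu$ and Eq.~\eqref{eq:ISR} with
the quark current. The boost between the two frames has Lorentz factor
$(1+z)/(2\sqrt z)$. For $U=\xi V+\lambda A$ we use
$U_+=\beta n_+V_3$ and $U_3=\beta(\hat n\cdot\vec V-2n_+V_-)$. Up to an
overall phase, the amplitude is $\sqrt2e^3/(zE_\gamma)$ times
\begin{equation}
\frac{v_h'\I_V+a_h'\I_A}{Y}-\frac{\sqrt z}{3D}\,(v_h\F_V+a_h\F_A),
\label{eq:amp}
\end{equation}
where
\begin{align}
\I_V&=\ell_+V_-+z\ell_-V_++\sqrt z\,\ell_3V_3\equiv\vec d\cdot\vec V,
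\nonumber\\
\F_V&=\rho e^{i\phi}\I_V-\frac{1-z}{\sqrt2}\,\ell_+
(\beta\,\hat n\cdot\vec V-\lambda A^0),
\end{align}
and $\I_A=\vec d\cdot\vec A$. For $m_b=0$ both $\hat n\cdot\vec V$ and
$A^0$ vanish, and we recover Eq.~\eqref{eq:massless}.

Let $\W$ be the square of Eq.~\eqref{eq:amp}, summed over all spins and
divided by $2z$. The phase space is
$E_\gamma\,dE_\gamma\,dX\,d\xi\,d\phi/(256\pi^4)$. Including the flux,
color and spin-average factors gives Eq.~\eqref{eq:master}.

\emph{ISR.} From Eq.~\eqref{eq:sums}, $\sum|\I_V|^2=2z\mathcal B$, where
\begin{align}
\mathcal B&=\ell_+^2+z^2\ell_-^2+z\ell_3^2-|\beta\,\vec d\cdot\hat n|^2,
\nonumber\\
\beta\,\vec d\cdot\hat n&=\frac{\rho}{\sqrt2}
(\ell_+e^{-i\phi}+z\ell_-e^{i\phi})+\sqrt z\,\ell_3\xi .
\end{align}
We have $\ell_\pm^2=P\mp hX$ and $\ell_+\ell_-=-Y^2/2$. The part of
$\mathcal B$ even in $h$ is $B$ of Eq.~\eqref{eq:B}, and the odd part is
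\begin{equation}
-h(1-z)\left[(1+z)(1-\tfrac12\rho^2)X+\sqrt z\,Y\xi\rho\cos\phi\right].
\label{eq:Bodd}
\end{equation}
In $\W_I$ the odd part cancels between the photon helicities. The
vector-axial term is proportional to
$\beta\,\hat n\cdot(i\vec d\times\vec d^{\,*})$, whose $h$-odd part is
$h\tilde B$. The axial-axial term is smaller than $\mathcal B$ by
$\mu|\vec d|^2$. Its coefficient contains $|\eta'|^2\propto z^2$, so
this is a correction of order $r$.

\emph{Interference.} Similarly,
\begin{equation}
\sum\I_V^*\F_V=2z\left[\rho e^{i\phi}\mathcal B
-\frac{(1-z)\mu}{\sqrt2}\,\ell_+(\beta\,\vec d\cdot\hat n)^*\right].
\end{equation}
Its imaginary part is odd in $\phi$, so only the piece odd in $h$ survives
the sum over photon helicities. Using Eq.~\eqref{eq:Bodd} and
$2-\rho^2=1+\xi^2+\mu$, that piece is
\begin{align}
-zh(1-z)\rho\sin\phi\,\big\{&[(1+z)(1+\xi^2)+r]X\nonumber\\
&+2\sqrt z\,Y\xi\rho\cos\phi\big\}.
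\label{eq:Im}
\end{align}
By the second line of Eq.~\eqref{eq:sums}, the axial-axial term is the
same with $r\to-r$. By charge conjugation, the terms with a single axial
vertex are even under $b\leftrightarrow\bar b$, and they do not contribute
to $\langle w\rangle$. The couplings enter through
\begin{align}
&\sum_hh\,\im(v_h'^*v_h+a_h'^*a_h)\nonumber\\
&\quad=\frac{g_A^e\eta_0}{2}\left[\frac{g_V}{3}
\Big(1+\frac{\im\eta'}{\eta_0}\Big)+g_V^eG_b\re\eta'\right].
\label{eq:coup}
\end{align}
The ratio $\im\eta'/\eta_0$ is below 1.2\% in magnitude for $z<0.78$, and
we drop it. Multiplying Eq.~\eqref{eq:Im}, without its factor $h$, by
Eq.~\eqref{eq:coup} and by $2/(3\sqrt z\,YD)$ gives Eq.~\eqref{eq:WT}.

Only the part of $\W_E$ that is even under $b\leftrightarrow\bar b$
contributes to $\langle w^2\rangle$. Its coupling factor is
$\frac13g_A^eg_A\re\eta'+g_V^eg_A^eg_Vg_A|\eta'|^2/z$. This is below 0.4
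in magnitude for $z<0.78$, to be compared with $\Sigma_0=984$. It changes
$U$ by less than 1\%.

\emph{FSR.} Let $H_{V,A}$ be the $h$-even part of
$\sum|\F_{V,A}|^2/(2zD^2)$. Omitting the $\cos\phi$ term, and using
$\rho^2=D-\mu$ and $z\mu=r$, we obtain
\begin{align}
2D^2H_V={}&P\big[(1+z^2)(1+\xi^2)D-4r\nonumber\\
&\quad+2r(1+z)D-2r^2\big]\nonumber\\
&+zY^2\rho^2\,[2D+(D-r)\cos2\phi].
\label{eq:HV}
\end{align}
For the axial part, write $\F_V=\sqrt2z\,(t\cdot V+\lambda\,\tau\cdot A)$,
with $\tau^\rho=\ell_\nu F^{\nu\rho}/\sqrt z$ and
$t=-\beta n_+\ell+\xi\tau$. Then Eq.~\eqref{eq:sums} gives
$\sum(|\F_V|^2-|\F_A|^2)=-4rz^2(t\cdot t^*-\tau\cdot\tau^*)$, that is,
\begin{equation}
2D^2(H_V-H_A)=r\left[4z\rho^2-(1-z)^2Y^2D\right].
\label{eq:HA}
\end{equation}
The only $\phi$-odd term in the square of the FSR amplitude is
proportional to $\im(v_ha_h^*)\,\im(t\cdot\tau^*)$. Since
$\im(t\cdot\tau^*)\propto hY\rho\sin\phi$, it cancels between the photon
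helicities.

Setting $r=0$ in Eqs.~\eqref{eq:HV} and \eqref{eq:HA} gives
Eq.~\eqref{eq:H}. In $\langle w^2\rangle$ the dropped terms have relative
size $rL_\beta$ and their sum is negative, so Eq.~\eqref{eq:var} slightly
overestimates the variance. In the unweighted rate, the term $-4r$ must be
kept, because $\int d\xi/D^2=\beta/\mu+L_\beta/2$. Up to terms of order
$rL_\beta$, the azimuthal average is
\begin{equation}
\int d\xi\,H=P(1+z^2)(L_\beta-\beta)+2z\beta\,(Y^2-P).
\end{equation}
The last term has a non-negative integral over $|X|<X_0$. Hence
\begin{equation}
\frac{1}{\sigma_0}\frac{d\sigma_{\rm FSR}}{dz}\ge\frac{\alpha}{12\pi}
\frac{1+z^2}{1-z}(L_\beta-\beta)\left(X_0+\tfrac13X_0^3\right).
\label{eq:rate}
\end{equation}

The $b\bar bg$ distribution is the FSR term with a color factor. At the
pole the numerator of its $A_{\rm FB}^b$ is proportional to
$\Delta(m_Z^2)$, which is unchanged by $g_V\leftrightarrow g_A$. Its
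denominator changes by the fraction
\begin{equation}
\frac{g_A^2-g_V^2}{g_A^2+g_V^2}\,\frac{\int(H_V-H_A)}{\int H}.
\end{equation}
The first factor is 0.35. Equation~\eqref{eq:HA}, with $P\ge\frac12$ and
$L_\beta\ge2\beta$, bounds the second by $2r$ in magnitude. The product is
below 0.8\%.

As checks, the integral of $\W_I$ over the quark angles reproduces the
Bonneau-Martin spectrum~\cite{BM}, and the average of Eq.~\eqref{eq:HV}
over $X$ and $\phi$ reproduces the known Dalitz distribution for radiation
from massive quarks~\cite{Ioffe}.

\end{document}
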